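\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ic}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\reg}{\mathrm{reg}(\Omega)}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}

\title{A short proof of the area and winding formulas on Hermitian symmetric
spaces of non-compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baudoin and Reber expressed the conditional characteristic functions of the
symplectic area and of the determinant winding of Brownian motion on a bounded
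symmetric domain through Heckman--Opdam heat kernels. We give a short proof of
their formulas, for all the domains, starting points and frequencies that they
consider. The geometric input comes from comparing the poles in one rational
identity, obtained by dilating the K\"ahler potential. One application of
It\^o's product rule then gives all the formulas together. We also recover
their Gaussian and Cauchy limit theorems, with an $L^2$ error bound in the
first case and almost sure convergence in the second.
\end{abstract}

\tableofcontents

\section{Introduction}

Two functionals of Brownian motion on a bounded symmetric domain were recently
shown by Baudoin and Reber \cite{BR} to have computable laws. One is the
\emph{stochastic area}, obtained by integrating a primitive of the K\"ahler
form along the path. The other, defined on domains of tube type, is the
\emph{winding} of the Jordan determinant around zero. The purpose of this paper
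is to derive their theorems by one short argument. We use textbook facts on
Jordan triples, stochastic calculus and heat kernels on manifolds. No result of
\cite{BR} or of Heckman--Opdam theory is assumed.

\subsection*{Background and motivation}

The models for these results are planar. They are L\'evy's formula for the area
swept by a Brownian path \cite{Levy}, Spitzer's Cauchy limit for its winding
angle \cite{Spitzer}, and Yor's expression of the conditional characteristic
function of that angle as a quotient of Bessel functions \cite{YorWinding}.
Yor's method \cite{YorArea,YorWinding} has two stages. A skew product turns the
characteristic function into a Laplace transform for the radial process, and a
change of probability measure evaluates this transform by means of a second
radial process. Many geometric examples are treated in this way in
\cite{BDWbook}.

In higher rank both stages need preparation. The radial process is a system of
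particles with singular interactions, and the change of measure leads to
systems with negative multiplicities. The argument below dispenses with most of
this preparation.

\subsection*{The setting}

Our normalizations are those of \cite{BR}. Let
$\Omega=G/K\subset V\simeq\mathbb C^n$ be an irreducible bounded symmetric
domain in its Harish-Chandra realization, with rank $r$ and characteristic
multiplicities $a,b$, so that
\begin{equation}\label{dimension}
n=r+\tfrac12r(r-1)a+rb .
\end{equation}
A point of $\Omega$ has spectral values $1>\lambda_1\ge\dots\ge\lambda_r\ge0$.
Put $\tau_i=\arctanh\lambda_i$. Then $\tau$ maps $\Omega$ onto the closure of
the chamber $\Ch=\{\xi\in\R^r:\xi_1>\dots>\xi_r>0\}$. Through $\tau$, we
identify $K$-invariant functions on $\Omega$ with functions on $\bar\Ch$. Two
such functions will be used:
\[
\Phi=-\frac12\sum_{i}\log(1-\lambda_i^2)=\sum_{i}\log\cosh\tau_i,
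\qquad
\Lambda=\log\JJ=\sum_{i}\log\tanh\tau_i,
\]
where $\JJ=\lambda_1\cdots\lambda_r$. The second is defined on
$\Omega^\star=\{\JJ>0\}$. The metric on $\Omega$ has K\"ahler form
$\ic\partial\bar\partial\Phi$, and $X$ is its Brownian motion, started at a
deterministic point. We write $\tau(t)=\tau(X(t))$ and
$\lambda_i(t)=\lambda_i(X(t))$.

For $k=(k_1,k_2,k_3)\in\R^3$, the Heckman--Opdam weight and Laplacian on $\Ch$
are
\begin{gather*}
m_k(\xi)=\prod_{i}(\sinh\xi_i)^{k_3}(\sinh2\xi_i)^{k_2}
\prod_{i<j}\bigl(\sinh(\xi_i-\xi_j)\sinh(\xi_i+\xi_j)\bigr)^{k_1},\\
\LL_k=\sum_i\frac{\partial^2}{\partial\xi_i^2}+\nabla\log m_k\cdot\nabla .
\end{gather*}
Here and below, $\nabla$ is the Euclidean gradient in $\R^r$. The diffusion
generated by $\frac12\LL_k$ is described by the equation
\begin{equation}\label{SDE}
Y(t)=Y(0)+\beta(t)+\frac12\int_0^t\nabla\log m_k(Y(s))\,ds,
\end{equation}
where $\beta$ is a Brownian motion in $\R^r$. A solution is a continuous
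adapted process in $\bar\Ch$ that lies in $\Ch$ at almost every time, with the
integral converging absolutely. The heat kernel $p^k_t(\xi,\eta)$ is the
transition density of \eqref{SDE} with respect to $m_k(\eta)\,d\eta$.
Proposition~\ref{kernel} shows that it is well defined, positive and continuous
in all the cases that occur below.

\subsection*{Main results}

The following two statements are due to Baudoin and Reber \cite{BR}. Let
$d^c=\frac1{2\ic}(\partial-\bar\partial)$. Line integrals are taken in the
Stratonovich sense. A conditional expectation given $\tau(t)=\eta$ means its
unique version that is continuous in $\eta\in\Ch$, whose existence is part of
the assertion.

\paragraph{The stochastic area process.}
Set $S(t)=\int_{X[0,t]}d^c\Phi$. The first statement is proved in
Theorems~\ref{CLT} and~\ref{area}.

\begin{theorem*}
Let $X(0)\in\Omega$ and $\xi=\tau(0)$. For $t>0$, $\alpha>0$ and $\eta\in\Ch$,
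\begin{equation}\label{area formula}
\E\bigl[e^{\ic\alpha S(t)}\mid\tau(t)=\eta\bigr]
=e^{n\alpha t/2}\prod_{i=1}^r(4\cosh\xi_i\cosh\eta_i)^{\alpha/2}\,
\frac{p_t^{a,1+\alpha,2b-\alpha}(\xi,\eta)}{p_t^{a,1,2b}(\xi,\eta)} .
\end{equation}
Moreover $S(t)/\sqrt t$ converges in law to $\mathcal N(0,r/4)$ as
$t\to\infty$.
\end{theorem*}

\paragraph{The determinant winding process.}
When $b=0$ and $X(0)\in\Omega^\star$, set $A(t)=2\int_{X[0,t]}d^c\Lambda$. The
second statement is proved in Theorem~\ref{winding} and
Corollary~\ref{Cauchy}.

\begin{theorem*}
Let $b=0$, $X(0)\in\Omega^\star$ and $\xi=\tau(0)$. For $t>0$, $\alpha>0$ and
$\eta\in\Ch$,
\begin{align}
&\E\bigl[e^{\ic\alpha A(t)}\mid\tau(t)=\eta\bigr]\notag\\
&\qquad=e^{\alpha r(2+2\alpha+a(r-1))t}
\prod_{i=1}^r(\sinh2\xi_i\sinh2\eta_i)^{\alpha}\,
\frac{p_t^{a,1+2\alpha,0}(\xi,\eta)}{p_t^{a,1,0}(\xi,\eta)}
\label{winding one}\\
&\qquad=2^{-2\alpha r}\prod_{i=1}^r(\tanh\xi_i\tanh\eta_i)^{\alpha}\,
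\frac{p_t^{a,1-2\alpha,4\alpha}(\xi,\eta)}{p_t^{a,1,0}(\xi,\eta)} .
\label{winding two}
\end{align}
Moreover $A(t)$ converges in law, as $t\to\infty$, to the centered Cauchy
distribution of scale $-\log\JJ(X(0))$.
\end{theorem*}

Along the way we prove the description of $\tau(t)$ as a Heckman--Opdam
diffusion and the martingale representations of $S$ and $A$, also found in
\cite{BR}. The spectral expansion of $p_t^k$ in Appendix~A of that paper is a
separate result, which we neither use nor reprove.

\subsection*{Comparison with existing literature}

Before \cite{BR}, the rank one case was studied in \cite{BW} and the area on
type~I domains in \cite{BDW}. We know of no proof of the general case other
than that of \cite{BR}. Ours differs from it in three places.

\begin{enumerate}
\item In \cite{BR} the radial dynamics are found by lifting the path to $K$,
applying a lemma on triple derivations, and reading the drift from the polar
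integration formula. Further calculations give the gradients, the two one-forms
and the two skew products. Here all the required derivatives are the
coefficients of the poles of identity \eqref{poles}.
\item The three formulas are obtained in \cite{BR} from three Girsanov
transforms. These rest on hyperbolic summation identities, a well-posedness
theorem for negative multiplicities and a Lyapunov estimate. Here the formulas
are three cases of Proposition~\ref{master}, which needs no change of measure.
The shifted kernels are $K$-averages of smooth heat kernels, so negative
multiplicities and starting points on the walls need no separate treatment.
\item The avoidance of the walls and the limit theorems rely in \cite{BR} on
Schapira's work \cite{Schapira}. We prove the former directly, and deduce the
latter from the fact that $X$ is a bounded martingale.
\end{enumerate}

Several ingredients are borrowed. The weights $e^\psi$ used below are those
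appearing in the Girsanov densities of \cite{BR}, and
Proposition~\ref{master} merges the two stages of Yor's method. The shift of
multiplicities in \eqref{area formula} is familiar from harmonic analysis on
line bundles \cite{HS,Shimeno}. Lemma~\ref{conformal} belongs to the theory of
conformal martingales \cite{GS,Schwartz}. The conclusions of
Lemma~\ref{derivatives} are known by Lie theory: see
\cite[Chapter~II]{Helgason} for the radial Laplacian and \cite{GI} for the Levi
form of invariant functions. We have not seen their derivation from a dilated
potential elsewhere, although residues are a standard tool in eigenvalue
perturbation, and symmetric polynomials of particles are exploited in
\cite{GM}. We also use McKean's non-attainment argument \cite{McKean} and the
monotonicity proof of pathwise uniqueness from \cite{CL,Schapira}.

\subsection*{Organisation of the paper}

Section~2 recalls the complex form of It\^o's formula. Section~3 contains the
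main argument and ends with a general conditional formula. Sections~4 and~5
specialize it to the area and to the winding, and prove the limit theorems.
Appendix~A constructs the heat kernels.

\subsection*{Frequently used notations}

\begin{center}
\begin{tabular}{c|l}
Notation & Meaning\\ \hline
$\lambda_i,\ x_i,\ \tau_i$ & spectral values, $x_i=\lambda_i^2$,
$\tau_i=\arctanh\lambda_i$\\
$\reg$ & the regular set $\tau^{-1}(\Ch)$\\
$\Delta,\ \Gamma$ & Laplace--Beltrami operator and Hermitian pairing, see
\eqref{Laplacian}\\
$m,\ \LL,\ p_t$ & $m_k,\ \LL_k,\ p^k_t$ for $k=(a,1,2b)$\\
$\langle\cdot,\cdot\rangle$ & quadratic covariation, extended
$\mathbb C$-bilinearly
\end{tabular}
\end{center}

\section{Preliminaries on stochastic calculus in K\"ahler domains}

This section identifies the line integral of a $d^c$-form as the imaginary part
of a conformal local martingale.

\subsection{K\"ahler domains}

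Let $h$ be a K\"ahler metric on a domain of $\mathbb C^n$, with Riemannian
metric $\operatorname{Re}h$. For a fixed vector $v$, write
$\partial_v=\sum_jv_j\,\partial/\partial z_j$ and
$\bar\partial_v=\sum_j\bar v_j\,\partial/\partial\bar z_j$. Let $f,g$ be smooth
real functions and let $\mathcal B$ be an $h_z$-orthonormal basis of
$\mathbb C^n$. At the point $z$,
\begin{equation}\label{Laplacian}
\Delta f=4\sum_{v\in\mathcal B}\partial_v\bar\partial_vf,
\qquad
\Gamma(f,g):=4\sum_{v\in\mathcal B}\partial_vf\,\bar\partial_vg .
\end{equation}
The first equality is the usual formula
$\Delta=4\sum h^{j\bar l}\partial^2/\partial z_j\partial\bar z_l$. The real
part of $\Gamma(f,g)$ is the Riemannian scalar product of $df$ and $dg$.

\subsection{Stochastic line integrals}

Let $X$ be the diffusion with generator $\frac12\Delta$, considered during its
lifetime.

\begin{lemma}\label{conformal}
The process $X$ is a local martingale in $\mathbb C^n$. The It\^o integrals
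$Z^f(t)=2\sum_j\int_0^t\frac{\partial f}{\partial z_j}(X)\,dX_j$ satisfy
\begin{gather}
\langle Z^f,Z^g\rangle=0,\qquad
d\langle Z^f,\overline{Z^g}\rangle=2\,\Gamma(f,g)(X)\,dt,\label{brackets}\\
Z^f(t)=f(X(t))-f(X(0))-\frac12\int_0^t\Delta f(X)\,ds
+2\ic\int_{X[0,t]}d^cf .\label{Ito}
\end{gather}
\end{lemma}

\begin{proof}
The operator $\Delta$ annihilates $z_j$ and $z_jz_l$, and
$\Delta(z_j\bar z_l)=4h^{j\bar l}$. Hence $X$ is a local martingale with
$\langle X_j,X_l\rangle=0$ and
$d\langle X_j,\bar X_l\rangle=2h^{j\bar l}\,dt$. This gives \eqref{brackets}.
It also shows that the Stratonovich integral of $2\partial f$ along $X$ equals
$Z^f+\frac12\int\Delta f(X)\,ds$. Since $2\partial f=df+2\ic\,d^cf$, we get
\eqref{Ito}.
\end{proof}

\section{Brownian motion in bounded symmetric domains}

We now differentiate the spectral values, describe their motion, and prove the
formula from which \eqref{area formula}--\eqref{winding two} follow by
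substitution.

\subsection{Preliminaries on bounded symmetric domains}

We need three facts from the structure theory; see \cite[\S\S2--5]{Loos} or
\cite[Part~V]{FKKLR}. Let $h$ be the Bergman metric divided by the genus, and
let $|v|^2=h_0(v,v)$. The compact connected group $K$ acts linearly on $V$ and
preserves $h$.

\begin{itemize}
\item[(F1)] \emph{Spectral decomposition.} Fix a Jordan frame
$e_1,\dots,e_r$; it is $h_0$-orthonormal. Each $z\in V$ can be written
$z=\kappa\sum_i\lambda_ie_i$ with $\kappa\in K$ and unique
$\lambda_1\ge\dots\ge\lambda_r\ge0$, and $\Omega=\{\lambda_1<1\}$. With
$x_i=\lambda_i^2$, the generic norm $N(z)=\prod_i(1-x_i)$ is a polynomial in
$(z,\bar z)$.
\item[(F2)] \emph{Potential.} For $z\in\Omega$, one has
$h_z(v,v)=-\partial_v\bar\partial_v\log N(z)$.
\item[(F3)] \emph{Peirce decomposition.} For each $z\in\Omega$ there is an
$h_0$-orthogonal decomposition $V=\bigoplus_{0\le i\le j\le r}V_{ij}$ such
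that, with $x_0=0$ and $x_i=x_i(z)$,
\[
h_{sz}(v,v)=\sum_{0\le i\le j\le r}
\frac{|v_{ij}|^2}{(1-s^2x_i)(1-s^2x_j)},\qquad 0\le s\le1 .
\]
Here $v_{ij}=v_{ji}$ is the component of $v$ in $V_{ij}$, and the denominators
are the eigenvalues of the Bergman operator $B(sz,sz)$. One has $V_{00}=0$ and,
for $i\ge1$ and $j>i$, $\dim V_{ii}=1$, $\dim V_{0i}=b$, $\dim V_{ij}=a\ge1$.
(The value of $a$ plays no role when $r=1$.)
\end{itemize}

By (F1), the elementary symmetric functions of the $x_i$ are polynomials in
$(z,\bar z)$, since up to sign they are the homogeneous parts of $N$. Thus the
$x_i$ are continuous on $\Omega$ and smooth on
$\reg=\{x_1>\dots>x_r>0\}$. Likewise $\Phi$ is smooth on $\Omega$ and $\Lambda$
is smooth on $\Omega^\star$. The complement of $\reg$ has measure zero, because
it is the zero set of the nonzero polynomial
$\prod_ix_i\prod_{i<j}(x_i-x_j)^2$.

From (F2) and \eqref{Laplacian} we get
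\begin{equation}\label{Delta Phi}
\Delta\Phi=2n .
\end{equation}
The probability that $\Phi(X)$ reaches a level $R$ before time $t$ is therefore
at most $(\Phi(X(0))+nt)/R$. The sublevel sets of $\Phi$ are compact, so $X$
has infinite lifetime.

\subsection{Spectral values of the Brownian motion}

All the differential geometry we need is in the next lemma. Unless stated
otherwise, indices run from $1$ to $r$.

\begin{lemma}\label{derivatives}
On $\reg$,
\begin{equation}\label{x derivatives}
\begin{aligned}
\tfrac14\Gamma(x_i,x_j)&=\delta_{ij}\,x_i(1-x_i)^2,\\
\tfrac14\Delta x_i&=(1-x_i)^2+b(1-x_i)
+a\sum_{j\ne i}\frac{x_i(1-x_i)(1-x_j)}{x_i-x_j}.
\end{aligned}
\end{equation}
Equivalently,
\begin{equation}\label{tau derivatives}
\Gamma(\tau_i,\tau_j)=\delta_{ij},\qquad
\Delta\tau_i=\frac{\partial\log m}{\partial\xi_i}(\tau).
\end{equation}
In particular $\Delta$ acts as $\LL$ on smooth functions of $\tau$.
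\end{lemma}

\begin{proof}
For $T>1$ we have $-\sum_i\log(1-x_i(z)/T)=-\log N(z/\sqrt T)$. Apply
$\partial_v\bar\partial_v$ at a regular point $z$, using (F2) and (F3) on the
right:
\begin{equation}\label{poles}
\sum_{i=1}^r\left(\frac{\partial_v\bar\partial_vx_i}{T-x_i}
+\frac{|\partial_vx_i|^2}{(T-x_i)^2}\right)
=\sum_{0\le i\le j\le r}\frac{T\,|v_{ij}|^2}{(T-x_i)(T-x_j)} .
\end{equation}
This is an identity between rational functions of $T$, and $x_0,\dots,x_r$ are
distinct. The coefficients of $(T-x_i)^{-2}$ and $(T-x_i)^{-1}$ give
\[
|\partial_vx_i|^2=x_i|v_{ii}|^2,\qquad
\partial_v\bar\partial_vx_i=|v_{ii}|^2+|v_{0i}|^2
+\sum_{j\ne i}\frac{x_i}{x_i-x_j}\,|v_{ij}|^2 .
\]
Choose the basis $\mathcal B$ in \eqref{Laplacian} inside the Peirce spaces. By
(F3), its vectors in $V_{ij}$ have $|v|^2=(1-x_i)(1-x_j)$. Only the vector in
$V_{ii}$ has $\partial_vx_i\neq0$. Summing over $\mathcal B$ gives
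\eqref{x derivatives}.

The function $x=\tanh^2\tau$ has derivatives $x'=2\lambda(1-x)$ and
$x''=2(1-x)(1-3x)$, where $\lambda=\tanh\tau$. By the chain rule,
$\Gamma(\tau_i,\tau_j)=\delta_{ij}$ and
\[
\Delta\tau_i=\frac{\Delta x_i-x_i''}{x_i'}
=\frac{2b}{\lambda_i}+\frac{1+x_i}{\lambda_i}
+a\sum_{j\ne i}\frac{2\lambda_i(1-x_j)}{x_i-x_j}.
\]
The last three fractions are $2b\coth\tau_i$, $2\coth2\tau_i$ and
$\coth(\tau_i-\tau_j)+\coth(\tau_i+\tau_j)$, which proves
\eqref{tau derivatives}.
\end{proof}

Apply \eqref{x derivatives} to $\Lambda=\frac12\sum_i\log x_i$. The terms
containing $a$ cancel in pairs, and we find
\begin{equation}\label{Delta Lambda}
\Delta\Lambda=2b\sum_i\frac{1-x_i}{x_i}\ge0
\end{equation}
on $\reg$, hence on $\Omega^\star$ by continuity.

\begin{lemma}\label{walls}
For any starting point, almost surely $X(t)\in\reg$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\Pi=\prod_{i<j}(x_i-x_j)$, and denote its partial derivatives in $x$ by
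subscripts. Put $\sigma(x)=x(1-x)^2$ and $P(x)=(1-x)(1-x+b+a(r-1)x)$. Then
\eqref{x derivatives} reads $\frac14\Delta x_i=P(x_i)+a\sigma(x_i)\Pi_i/\Pi$,
so
\[
\tfrac14\Delta\log\Pi
=\frac1\Pi\sum_i\bigl(\sigma(x_i)\Pi_{ii}+P(x_i)\Pi_i\bigr)
+(a-1)\sum_i\sigma(x_i)\Bigl(\frac{\Pi_i}{\Pi}\Bigr)^2 .
\]
The first sum is an antisymmetric polynomial, hence divisible by $\Pi$. The
second term is nonnegative. With \eqref{Delta Lambda}, this shows that
$H=\Lambda+\log\Pi$ satisfies $\Delta H\ge-2C$ on $\reg$ for some constant $C$.

Suppose that $X$ starts in $\reg$, and let $\zeta$ be its exit time. On
$\{\zeta<\infty\}$ we have $H(X(t))\to-\infty$ as $t\uparrow\zeta$. The local
martingale
\[
H(X(t))-\frac12\int_0^t\Delta H(X)\,ds\le H(X(t))+Ct,\qquad t<\zeta,
\]
then tends to $-\infty$ too. A time-changed real Brownian motion cannot do
this, so $\zeta=\infty$ almost surely. For a general starting point,
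$X(\varepsilon)$ has a density and is therefore almost surely regular. Apply
the Markov property at the times $\varepsilon=1,\frac12,\frac13,\dots$
\end{proof}

\begin{theorem}\label{radial}
For any starting point there is a standard Brownian motion $(\beta,W)$ in
$\R^r\times\R^r$ with the following properties.
\begin{itemize}
\item[(i)] For $f=\Phi$, and also for $f=\Lambda$ if $X(0)\in\Omega^\star$,
\begin{equation}\label{representation}
Z^f(t)=\int_0^t\nabla f(\tau)\cdot(d\beta+\ic\,dW),
\qquad
2\int_{X[0,t]}d^cf=\int_0^t\nabla f(\tau)\cdot dW .
\end{equation}
\item[(ii)] The process $\tau$ is the unique strong solution of \eqref{SDE}
with $k=(a,1,2b)$. It is a diffusion with generator $\frac12\LL$, independent
of $W$.
\end{itemize}
\end{theorem}

\begin{proof}
Extend the derivatives $\partial\tau_j/\partial z_l$ by zero outside $\reg$.
They are locally bounded on $\Omega$, since $\Gamma(\tau_j,\tau_j)=1$. We may
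thus define $\beta_j+\ic W_j=Z^{\tau_j}$. By Lemma~\ref{walls},
\eqref{brackets}, \eqref{tau derivatives} and L\'evy's characterization,
$(\beta,W)$ is a standard Brownian motion. The first identity in (i) is the
chain rule for $\partial f$, and the second is its imaginary part.

The real part of \eqref{Ito} for $\tau_j$ gives \eqref{SDE} on every interval
$[\varepsilon,t]$ with $\varepsilon>0$. In particular the drift integral has a
finite limit as $\varepsilon\downarrow0$. Now $\nabla\log m(\xi)$ is a finite
sum of terms $c_\ell\coth(\ell\cdot\xi)\,\ell$, where $c_\ell\ge0$ and
$\ell\cdot\xi>0$ on $\Ch$. Their scalar products with a fixed vector of $\Ch$
are all nonnegative. By monotone convergence each term is integrable on
$[0,t]$, so $\tau$ solves \eqref{SDE}.

Since $\log\sinh$ is concave, $\log m$ is concave on $\Ch$. For two solutions
$Y,Y'$ driven by the same $\beta$ we get, at almost every time,
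\[
\frac d{dt}|Y-Y'|^2=(Y-Y')\cdot\bigl(\nabla\log m(Y)-\nabla\log m(Y')\bigr)\le0 .
\]
This is pathwise uniqueness. By the Yamada--Watanabe theorem $\tau$ is adapted
to $\beta$, hence independent of $W$. It inherits the strong Markov property
from $X$, because the fibres of $\tau$ are the orbits of the isometry group
$K$.
\end{proof}

The limit theorems will use only the following estimate.

\begin{lemma}\label{escape}
One has $\E\int_0^\infty\sum_i(1-\lambda_i(s)^2)^2\,ds\le r/2$, and
$\lambda_i(t)\to1$ almost surely for every $i$.
\end{lemma}

\begin{proof}
For a basis $\mathcal B$ chosen inside the Peirce spaces,
$\Delta|z|^2=4\sum_{v\in\mathcal B}|v|^2\ge4\sum_i(1-x_i)^2$. Since $|z|^2<r$
on $\Omega$, Dynkin's formula gives the inequality. The bounded martingale $X$
converges almost surely, so each $\lambda_i(t)$ has a limit. The inequality
forces that limit to be $1$.
\end{proof}

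\subsection{A general conditional formula}

Let $\psi=\mu\Phi+\nu\Lambda$ with $\mu\in\R$. We work in one of two cases:
\begin{equation}\label{cases}
\nu=0,\quad U=\Omega;\qquad\text{or}\qquad
b=0,\quad\nu\ge0,\quad U=\Omega^\star .
\end{equation}
The set $D=\tau(U)$ is $\bar\Ch$ in the first case and
$\{\xi\in\bar\Ch:\xi_r>0\}$ in the second. By \eqref{Delta Phi} and
\eqref{Delta Lambda}, $\Delta\psi=2n\mu$ on $U$. Set
\[
k=(a,\ 1+2\mu-2\nu,\ 2b-2\mu+4\nu).
\]
From $\sinh2\xi=2\sinh\xi\cosh\xi$ we get
\begin{equation}\label{shift}
m_k=4^{r(\mu-\nu)}e^{2\psi}m,
\qquad\text{and so}\qquad
\LL_k=\LL+2\nabla\psi\cdot\nabla .
\end{equation}
The next proposition, proved in Appendix~\ref{appendix}, records that the heat
kernel exists and solves the heat equation.

\begin{proposition}\label{kernel}
There is a positive continuous function $p^k_t(\xi,\eta)$ on
$(0,\infty)\times D\times\Ch$ with the following properties.
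\begin{itemize}
\item[(i)] For $f$ bounded and continuous on $\bar\Ch$, put $u(0,\cdot)=f$ and
\[
u(t,\xi)=\int_\Ch p_t^k(\xi,\eta)f(\eta)\,m_k(\eta)\,d\eta,\qquad t>0 .
\]
Then $u$ is bounded and continuous on $[0,\infty)\times D$. It extends smoothly
to a neighbourhood of $(0,\infty)\times D$ in $\R^{1+r}$, and
$\partial_tu=\frac12\LL_ku$ on $(0,\infty)\times\Ch$.
\item[(ii)] Every solution of \eqref{SDE} started at $\xi\in D$ has law
$p^k_t(\xi,\eta)\,m_k(\eta)\,d\eta$ at time $t>0$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{master}
In either case of \eqref{cases}, let $X(0)\in U$ and $\xi=\tau(0)$. Let
$\varphi$ be a real multiple of $\Phi$ in the first case, and a real linear
combination of $\Phi$ and $\Lambda$ in the second. Assume that
\[
c=n\mu+\tfrac12\bigl(|\nabla\psi|^2-|\nabla\varphi|^2\bigr)
\]
is constant, as it is when $\varphi=\psi$. Then
$I(t)=2\int_{X[0,t]}d^c\varphi$ satisfies, for $t>0$ and $\eta\in\Ch$,
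\begin{equation}\label{master formula}
\E\bigl[e^{\ic I(t)}\mid\tau(t)=\eta\bigr]
=4^{r(\mu-\nu)}\,e^{ct+\psi(\xi)+\psi(\eta)}\,
\frac{p^k_t(\xi,\eta)}{p_t(\xi,\eta)} .
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
M(s)=\exp\bigl(\psi(\tau(s))-\psi(\xi)-cs+\ic I(s)\bigr).
\]
By \eqref{Ito} and \eqref{representation},
$d\psi(\tau)=\nabla\psi\cdot d\beta+n\mu\,ds$ and $dI=\nabla\varphi\cdot dW$.
The choice of $c$ therefore gives
\[
dM=M\,(\nabla\psi\cdot d\beta+\ic\,\nabla\varphi\cdot dW).
\]
Take $f$ and $u$ as in Proposition~\ref{kernel}. The martingale part of
$u(t-s,\tau(s))$ is $\int\nabla u\cdot d\beta$. By the product rule and
\eqref{shift}, the drift of $M(s)\,u(t-s,\tau(s))$ for $0<s<t$ is
\[
M\,\bigl(-\partial_tu+\tfrac12\LL u+\nabla\psi\cdot\nabla u\bigr)=0 .
\]

Since $\nu\Lambda\le0$, there is a constant $C$ with
$|M(s)|\le C\exp(\mu\int_0^s\nabla\Phi\cdot d\beta)$ on $[0,t]$. As
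$|\nabla\Phi|^2\le r$, this stochastic integral is a Brownian motion run for a
time at most $rt$. Hence $\sup_{s\le t}|M(s)|$ is integrable, and our local
martingale is a martingale on $[0,t]$. Consequently
\[
\E\bigl[M(t)f(\tau(t))\bigr]=u(t,\xi)
=\int_\Ch p^k_t(\xi,\eta)f(\eta)\,m_k(\eta)\,d\eta .
\]
The case $\varphi=\psi=0$ says that $\tau(t)$ has density
$p_t(\xi,\cdot)\,m$. Since $f$ is arbitrary,
\[
\E[M(t)\mid\tau(t)=\eta]
=\frac{p^k_t(\xi,\eta)\,m_k(\eta)}{p_t(\xi,\eta)\,m(\eta)}
\]
for almost every $\eta$. By \eqref{shift}, this is \eqref{master formula}. Its
right-hand side is continuous on $\Ch$. It is the only continuous version,
because the density of $\tau(t)$ is positive there.
\end{proof}

\begin{remark}
By Theorem~\ref{radial}, given the whole path of $\tau$, the variable $I(t)$ is
centered Gaussian with variance $\int_0^t|\nabla\varphi(\tau)|^2ds$. So
$e^{\ic I(t)}$ can be replaced in \eqref{master formula} by
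$\exp(-\frac12\int_0^t|\nabla\varphi(\tau)|^2ds)$. This gives the Laplace
transform versions of \eqref{area formula}--\eqref{winding two}, which are also
stated in \cite{BR}.
\end{remark}

\section{The stochastic symplectic area process}

In this section $\Omega$ and the starting point are arbitrary.

\subsection{Representation and central limit theorem}

Since $\nabla\Phi(\tau)=(\lambda_1,\dots,\lambda_r)$, formula
\eqref{representation} reads
\[
S(t)=\frac12\sum_{i=1}^r\int_0^t\lambda_i(s)\,dW_i(s).
\]

\begin{theorem}\label{CLT}
For all $t\ge0$,
\[
\E\Bigl|S(t)-\frac12\sum_{i=1}^rW_i(t)\Bigr|^2\le\frac r8 .
\]
In particular $S(t)/\sqrt t$ converges in law to $\mathcal N(0,r/4)$.
\end{theorem}

\begin{proof}
The left-hand side equals $\frac14\E\int_0^t\sum_i(1-\lambda_i)^2ds$. Use
$1-\lambda_i\le1-\lambda_i^2$ and Lemma~\ref{escape}. Finally,
$\sum_iW_i(t)/(2\sqrt t)$ has law $\mathcal N(0,r/4)$ for every $t>0$.
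\end{proof}

\subsection{Characteristic function of the stochastic area}

\begin{theorem}\label{area}
Formula \eqref{area formula} holds for all $t>0$, $\alpha\in\R$ and
$\eta\in\Ch$.
\end{theorem}

\begin{proof}
Take $\varphi=\psi=\frac\alpha2\Phi$ in Proposition~\ref{master}. Then
$I=\alpha S$, $c=n\alpha/2$, $k=(a,1+\alpha,2b-\alpha)$,
$4^{r(\mu-\nu)}=4^{r\alpha/2}$ and
$e^{\psi(\xi)}=\prod_i(\cosh\xi_i)^{\alpha/2}$.
\end{proof}

\section{The Jordan determinant winding process in tube domains}

In this section $b=0$ and $X(0)\in\Omega^\star$.

\subsection{Definition and representation}

By Lemma~\ref{walls} the path stays in $\Omega^\star$, so
$A(t)=2\int_{X[0,t]}d^c\Lambda$ is defined for all $t$. On a domain of tube
type, $\JJ$ is the modulus of a holomorphic polynomial, the Jordan determinant,
and $A$ is the continuous increment of its argument along $X$. Formula
\eqref{representation} reads
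\[
A(t)=\sum_{i=1}^r\int_0^t\frac{1-\lambda_i(s)^2}{\lambda_i(s)}\,dW_i(s),
\]
with the same Brownian motion $W$ as for the area.

\subsection{Characteristic function of the winding process}

\begin{theorem}\label{winding}
Formulas \eqref{winding one} and \eqref{winding two} hold for all $t>0$,
$\alpha>0$ and $\eta\in\Ch$.
\end{theorem}

\begin{proof}
Take $\varphi=\alpha\Lambda$ in Proposition~\ref{master}, so that
$I=\alpha A$. The choice $\psi=\varphi$ has $c=0$ and
$k=(a,1-2\alpha,4\alpha)$, and gives \eqref{winding two}.

The choice $\psi=2\alpha\Phi+\alpha\Lambda$ is also allowed, because
\[
|\nabla\psi|^2-|\nabla\varphi|^2
=\alpha^2\sum_i\bigl((\coth\xi_i+\tanh\xi_i)^2-(\coth\xi_i-\tanh\xi_i)^2\bigr)
=4\alpha^2r .
\]
It has $k=(a,1+2\alpha,0)$, $\mu-\nu=\alpha$ and
$2^{r\alpha}e^{\psi(\xi)}=\prod_i(\sinh2\xi_i)^\alpha$. By \eqref{dimension},
$c=2n\alpha+2\alpha^2r=\alpha r(2+2\alpha+a(r-1))$. This gives
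\eqref{winding one}.
\end{proof}

\begin{remark}
The joint law of area and winding requires no further work. For $\alpha\in\R$
and $\nu\ge0$, the choice $\varphi=\psi=\frac\alpha2\Phi+\nu\Lambda$ gives
\[
\E\bigl[e^{\ic\alpha S(t)+\ic\nu A(t)}\mid\tau(t)=\eta\bigr]
=2^{r(\alpha-2\nu)}e^{n\alpha t/2+\psi(\xi)+\psi(\eta)}\,
\frac{p_t^{a,1+\alpha-2\nu,4\nu-\alpha}(\xi,\eta)}{p_t^{a,1,0}(\xi,\eta)} .
\]
Negative $\nu$ follow by complex conjugation.
\end{remark}

The limit law comes from the classical computation of the exit distribution of
planar Brownian motion from a half-plane.

\begin{corollary}\label{Cauchy}
As $t\to\infty$, $A(t)$ converges almost surely. Its limit has the centered
Cauchy distribution of scale $-\log\JJ(X(0))$.
\end{corollary}

\begin{proof}
Since $\Delta\Lambda=0$, we have
$Z^\Lambda(t)=\Lambda(X(t))-\Lambda(X(0))+\ic A(t)$. By Lemma~\ref{escape},
$\Lambda(X(t))\to0$. The real part of $Z^\Lambda$ thus converges, so its total
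quadratic variation is finite. By \eqref{brackets}, $A$ has the same quadratic
variation, and therefore converges to a limit $A(\infty)$.

For $\alpha>0$, the process $e^{\alpha Z^\Lambda}$ is a local martingale by
\eqref{brackets}. It is bounded because $\Lambda\le0$. Hence
$\E e^{\alpha Z^\Lambda(\infty)}=1$, that is,
$\E e^{\ic\alpha A(\infty)}=\JJ(X(0))^\alpha$. By conjugation,
$\E e^{\ic\alpha A(\infty)}=\JJ(X(0))^{|\alpha|}$ for all real $\alpha$.
\end{proof}

\appendix

\section{Heckman--Opdam heat kernels}\label{appendix}

We deduce Proposition~\ref{kernel} from the basic properties of the minimal
heat kernel of a weighted manifold \cite[Chapters~7--9]{Grigoryan}, which are
as follows. Let $U$ be a connected Riemannian manifold, not necessarily
complete. Let $\psi$ be a smooth real function on $U$ and
$d\pi=e^{2\psi}d\mathrm{vol}$. There is a smooth positive kernel $q_t(z,z')$ on
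$(0,\infty)\times U\times U$, invariant under the isometries that preserve
$\psi$, with $\int q_t(z,\cdot)\,d\pi\le1$. For bounded continuous $F$, the
function $w(t,z)=\int q_t(z,\cdot)F\,d\pi$ is smooth for $t>0$, solves
\[
\partial_tw=\tfrac12\Delta w+dw(\operatorname{grad}\psi),
\]
and tends to $F$ locally uniformly as $t\downarrow0$.

\begin{proof}[Proof of Proposition~\ref{kernel}]
For $\xi\in\R^r$ put $z_\xi=\sum_i(\tanh\xi_i)\,e_i$. The set $U$ of
\eqref{cases} is connected, being the image of $K\times D$ under
$(\kappa,\xi)\mapsto\kappa z_\xi$. Let $q_t$ and $\pi$ be as above.

By (F1) and \eqref{tau derivatives}, $\tau:\reg\to\Ch$ is a proper surjective
submersion. The image of $\pi$ under $\tau$ thus has a smooth positive density
$\rho$, whose value we do not need. The measure $\pi$ is $K$-invariant and
carried by $\reg$, and the fibres of $\tau$ are the $K$-orbits. Hence, for
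integrable $F$,
\begin{equation}\label{disintegration}
\int_UF\,d\pi=\int_\Ch\int_KF(\kappa z_\eta)\,d\kappa\;\rho(\eta)\,d\eta,
\end{equation}
where $d\kappa$ is the Haar probability measure. Define
\[
p^k_t(\xi,\eta)=\frac{\rho(\eta)}{m_k(\eta)}
\int_Kq_t(z_\xi,\kappa z_\eta)\,d\kappa .
\]
This function is positive and continuous on $(0,\infty)\times D\times\Ch$.

(i) Let $w$ be the solution with initial value $F=f\circ\tau$. By
\eqref{disintegration}, $u(t,\xi)=w(t,z_\xi)$. This gives boundedness,
continuity, and a smooth extension in $\xi$ to the open set
$\{\xi\in\R^r:z_\xi\in U\}\supset D$. Since $w$ is $K$-invariant,
$w(t,z)=u(t,\tau(z))$. By \eqref{tau derivatives} and \eqref{shift}, the
equation for $w$ becomes $\partial_tu=\frac12\LL_ku$ on $\Ch$.

(ii) Let $Y$ solve \eqref{SDE} with $Y(0)=\xi\in D$. Then $Y$ stays in $D$.
Only the second case of \eqref{cases} needs an argument. There
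$\LL\Lambda=0$, so up to the exit time from $D$ the drift of $\Lambda(Y)$ is
\[
\nabla\psi\cdot\nabla\Lambda
=\mu\sum_i\cosh^{-2}Y_i+\nu|\nabla\Lambda|^2\ge-r|\mu| .
\]
As in Lemma~\ref{walls}, $\Lambda(Y)$ cannot tend to $-\infty$ in finite time,
so the exit time is infinite. By (i) and It\^o's formula, $u(t-s,Y(s))$ is a
bounded martingale on $[0,t]$. Thus $\E f(Y(t))=u(t,\xi)$ for every bounded
continuous $f$, which identifies the law of $Y(t)$.
\end{proof}

\end{document}
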